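\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Local cohomology of generic initial modules]{The growth of local cohomology under passage to generic initial modules}
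\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $R=K[x_1,\ldots,x_n]$ be a polynomial ring over an infinite field, and let $M=F/U$ be a quotient of a graded free module $F$ by a graded submodule $U$. Write $h^i(M)_j=\dim_KH^i_\mm(M)_j$. These numbers can only increase when $U$ is replaced by an initial module \cite{Sb}. Herzog and Sbarra \cite[Theorem 3.1]{HS} proved, in characteristic $0$, that for the reverse lexicographic generic initial module $\Gin(U)$ none of them increases if and only if $M$ is sequentially Cohen-Macaulay (sequentially CM for short).

Their theorem holds in any characteristic and has been extended in three directions. Sbarra and Strazzanti \cite{SS} characterized equality in all cohomological degrees $\geq i$, see also \cite{CDSS}. Caviglia and De Stefani characterized equality in all cohomological degrees for partial reverse lexicographic orders \cite{CD1}. They also showed that equality of the total arithmetic degrees already forces $M$ to be sequentially CM \cite{CD2}. Each of these results concerns a whole range of cohomological degrees at once, and none of them gives the size of the increase.

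In this paper we compute the increase for every $i$ and $j$. From the free resolution of $M$ we construct finitely generated torsion-free modules $B_i$ over polynomial rings in $i$ variables. Our main result (Theorem \ref{main}) is the formula
\[
h^i(F/\Gin(U))_j-h^i(M)_j=\dim_K(B_i)_{-j}+\dim_K(B_{i-1})_{-j},
\]
together with the criterion
\[
B_i=0\quad\Longleftrightarrow\quad\depth M/\delta_i(M)>i .
\]
Here $\delta_i(M)$ is the largest submodule of $M$ of dimension $\leq i$. This decides when a single local cohomology module keeps its Hilbert function, and shows that one internal degree suffices to test it. It also decides when a single arithmetic degree is preserved. The description is complete: every sequence of torsion-free modules $B_1,\ldots,B_{n-1}$ occurs as far as Hilbert series are concerned (Theorem \ref{realize}). The characterizations quoted above are special cases of Theorem \ref{main} and of its version for partial orders. A comparable result for a single linear strand of Betti numbers is due to Murai and Singla \cite{MS}.

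Section 1 introduces the modules $B_i$ and proves the criterion for their vanishing. Section 2 contains the computation needed on the side of the initial module, and Section 3 the main theorem and its consequences. In Section 4 we answer the same question for the generic initial module with respect to an arbitrary term order, and more generally for every sequentially CM initial module. For the remaining initial modules we obtain a formula, but no criterion in terms of depth. Section 5 treats symmetric algebraic shifting. There we also show that this operation does not commute with Alexander duality, although the proof of the squarefree theorem in \cite{HS} uses that it does.

\section{The dimension filtration and Ext-groups}

Throughout, $K$ is an infinite field, of arbitrary characteristic unless stated otherwise, and $R$-modules are graded and finitely generated. We regard $\Hilb(X)=\sum_j\dim_KX_j\,t^j$ both as a series and as a rational function. The zero module has depth $\infty$, dimension $-1$ and regularity $-\infty$, and every sequence counts as regular on it.

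Set $D^i(M)=\Ext_R^{n-i}(M,\omega_R)$, where $\omega_R=R(-n)$. By local duality $D^i(M)$ is the graded dual of $H^i_\mm(M)$. Thus $\dim_KD^i(M)_{-j}=h^i(M)_j$, and $D^i(M)$ does not depend on the polynomial ring over which $M$ is considered. One has $\dim D^i(M)\leq i$, with equality if and only if $M$ has an associated prime of dimension $i$. The $i$th arithmetic degree $\adeg_i(M)$ is the value of $(1-t)^i\Hilb(D^i(M))$ at $t=1$.

We put $\delta_{-1}(M)=0$. By \cite{Sc}, $M$ is sequentially CM if and only if each $\delta_i(M)/\delta_{i-1}(M)$ is zero or CM. By the depth lemma this amounts to $\depth M/\delta_i(M)>i$ for all $i$.

For $i\geq-1$ let
\[
\chi_i(M)=\sum_{j>i}(-1)^{j-i-1}\Hilb(D^j(M)),
\]
so that
\begin{equation}\label{sum}
\Hilb(D^i(M))=\chi_i(M)+\chi_{i-1}(M).
\end{equation}

\begin{Lemma}\label{chi}
{\em (a)} If $X\subset M$ and $\dim X\leq i$, then $\chi_i(M)=\chi_i(M/X)$.

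{\em (b)} If $\depth M/\delta_i(M)>i$, then
\[
\chi_i(M)=(-1)^{i+1}\Hilb(M/\delta_i(M))(1/t).
\]
This always applies for $i=-1$ and $i=0$.
\end{Lemma}

\begin{proof}
Part (a) holds because $D^j(X)=0$ for $j>i$. Dualizing a finite free resolution gives $\chi_{-1}(Y)=\Hilb(Y)(1/t)$ for every module $Y$. If $\depth Y>i$, then $\chi_{-1}(Y)=(-1)^{i+1}\chi_i(Y)$. Now take $Y=M/\delta_i(M)$ and use (a).
\end{proof}

Let $P$ be a graded free resolution of $M$, and let $L$ be the complex with $L_j=\Hom_R(P_{n-j},\omega_R)$, so that $H_j(L)=D^j(M)$. We set
\[
C_i=\Coker(L_{i+1}\to L_i).
\]
For $i<n$ this is, up to a shift, the transpose of a syzygy module of $M$ in the sense of \cite{AB}. We write $C_i(M)$ when $P$ is minimal; in particular $C_{-1}(M)=0$. Any other choice of $P$ only adds a free summand. There are exact sequences
\begin{equation}\label{four}
0\to D^i(M)\to C_i\to L_{i-1}\to C_{i-1}\to0,
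\end{equation}
from which descending induction on $i$ yields
\begin{equation}\label{hilbC}
\Hilb(C_i)=\chi_i(M)+\sum_{j\geq i}(-1)^{j-i}\Hilb(L_j).
\end{equation}

Let $y=y_1,\ldots,y_s$ be linearly independent linear forms, and let $C$ be an $R$-module. Lifting a homogeneous basis of $C/yC$ to $C$ gives a surjection of $K[y]$-modules $K[y]\otimes_KC/yC\to C$. Its kernel $\Omega(y;C)$ is the first syzygy module of $C$ over $K[y]$. It is torsion-free, possibly of infinite rank, and does not change when a free summand is added to $C$. We have
\begin{equation}\label{omega}
\Hilb(\Omega(y;C))=\frac{\Hilb(C/yC)}{(1-t)^s}-\Hilb(C).
\end{equation}
Moreover $\Omega(y;C)/y\Omega(y;C)$ is the Koszul homology module $H_1(y;C)$. Hence $\Omega(y;C)=0$ if and only if $y$ is regular on $C$.

Recall that $y$ is {\em filter regular} on $M$ if, for each $k$, multiplication by $y_k$ on $M/(y_1,\ldots,y_{k-1})M$ has a kernel of finite length. General linear forms have this property.

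\begin{Definition}
Let $y_1,\ldots,y_n$ be linearly independent linear forms which are filter regular on $M$. For $0\leq i\leq n$ we set $S_i=K[y_1,\ldots,y_i]$ and
\[
B_i(M)=\Omega(y_1,\ldots,y_i;C_i(M)).
\]
We also set $B_{-1}(M)=0$. Note that $B_0(M)=B_n(M)=0$.
\end{Definition}

\begin{Lemma}\label{finite}
Let $y=y_1,\ldots,y_s$ be filter regular on $M$. Then the following modules have finite length: $H_k(y;M)$ for $k>0$, $\delta_s(M)/y\delta_s(M)$, $D^j(M)/yD^j(M)$ for $j\leq s$, and $H_1(y;C_s(M))$.
\end{Lemma}

\begin{proof}
Let $\pp\neq\mm$ be a graded prime containing $y$. We show that all these modules vanish at $\pp$. The sequence $y$ is regular on $M_\pp$, so $H_k(y;M)_\pp=0$ for $k>0$, and $\depth M_\pp\geq s$.

If $\pp$ contained an associated prime $\qq$ of $M$ with $\dim R/\qq\leq s$, we would get $\depth M_\pp\leq\dim R_\pp/\qq R_\pp<s$. Hence $\delta_s(M)_\pp=0$.

Finally $\pd M_\pp\leq\height\pp-s<n-s$, so that $D^j(M)_\pp=0$ for $j\leq s$. By (\ref{four}) and induction on $j$, the modules $C_j(M)_\pp$ are free for $j\leq s$. Thus $H_1(y;C_s(M))_\pp=0$.
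\end{proof}

The next identity measures how far $\chi_i$ is from commuting with linear sections.

\begin{Proposition}\label{section}
Let $0\leq s\leq i\leq n$, and let $y=y_1,\ldots,y_s$ be linearly independent linear forms such that $H_k(y;M)$ has finite length for all $k>0$. Then
\[
\chi_i(M)+\Hilb(\Omega(y;C_i(M)))=\Big(\frac{t}{1-t}\Big)^s\chi_{i-s}(M/yM).
\]
\end{Proposition}

\begin{proof}
We denote reduction modulo $y$ by a bar. Then $\bar L$ is the dual of $\bar P$ with respect to $\bar R(-n)=\omega_{\bar R}(-s)$, and $H_k(\bar P)=H_k(y;M)$. Consider the spectral sequence
\[
\Ext^p_{\bar R}(H_k(\bar P),\omega_{\bar R})\Longrightarrow H^{p+k}(\Hom_{\bar R}(\bar P,\omega_{\bar R})).
\]
By hypothesis the terms with $k>0$ vanish unless $p=n-s$, so they lie in total degree $>n-s$. Therefore, for $j>s$,
\[
H_j(\bar L)\cong\Ext^{n-j}_{\bar R}(M/yM,\omega_{\bar R})(-s)=D^{j-s}(M/yM)(-s).
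\]
Since $\bar C_i=\Coker(\bar L_{i+1}\to\bar L_i)$, the computation leading to (\ref{hilbC}), applied to $\bar L$, gives
\[
\Hilb(\bar C_i)=t^s\chi_{i-s}(M/yM)+(1-t)^s\sum_{j\geq i}(-1)^{j-i}\Hilb(L_j).
\]
Divide by $(1-t)^s$, subtract (\ref{hilbC}) and use (\ref{omega}).
\end{proof}

\begin{Theorem}\label{vanish}
For $0\leq i\leq n$, the $S_i$-module $B_i(M)$ is finitely generated and torsion-free, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $B_i(M)=0$;
\item[(b)] $\depth C_i(M)\geq i$;
\item[(c)] $\depth M/\delta_i(M)>i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $y=y_1,\ldots,y_i$. The module $B_i(M)/yB_i(M)=H_1(y;C_i(M))$ has finite length by \ref{finite}, so $B_i(M)$ is finitely generated.

Set $M'=M/\delta_i(M)$. By \ref{finite}, all Koszul homology modules of $\delta_i(M)$ with respect to $y$ have finite length. Hence $H_k(y;M')$ has finite length for $k>0$, and so has the kernel of $M/yM\to M'/yM'$. By \ref{chi}(a) we have $\chi_i(M)=\chi_i(M')$ and $\chi_0(M/yM)=\chi_0(M'/yM')$. Applying \ref{section} to $M$ and to $M'$ we find
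\[
\Hilb(B_i(M))=\Hilb(\Omega(y;C_i(M'))).
\]

(c)$\Rightarrow$(a): If $\depth M'>i$, then $\pd M'<n-i$, and so $C_i(M')=0$.

(a)$\Rightarrow$(c): The sequence $y$ is regular on $C_i(M')$, so $\depth C_i(M')\geq i$. Suppose that $0\leq j\leq i$ and $\depth C_j(M')\geq j$. Then every nonzero submodule of $C_j(M')$ has dimension $\geq j$. On the other hand $\dim D^j(M')<j$, because $M'$ has no associated prime of dimension $j$. By (\ref{four}) we conclude first that $D^j(M')=0$, and then that $\depth C_{j-1}(M')\geq j-1$. Descending induction shows that $D^j(M')=0$ for all $j\leq i$, which is (c).

Conditions (b) and (c) do not involve $y$, and for general $y$ condition (a) is equivalent to (b). This completes the proof.
\end{proof}

We close the section with two supplements.

\begin{Lemma}\label{supp}
{\em (a)} $B_i(M)$ is generated in degrees at most
\[
\rho_i(M)=i+1+\max_{0\leq k\leq i}\,(\reg D^k(M)-k).
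\]

{\em (b)} Let $s\leq n$ and suppose that $\depth C_{i-1}(M)\geq s-1$. Then $\depth C_i(M)\geq s$ if and only if $\depth D^i(M)\geq s$.
\end{Lemma}

\begin{proof}
(a) Let $y=y_1,\ldots,y_i$. For $p\geq1$ we obtain from (\ref{four}) exact sequences
\[
H_p(y;D^k(M))\to H_p(y;C_k(M))\to H_{p+1}(y;C_{k-1}(M)).
\]
So if $H_1(y;C_i(M))_d\neq0$, then $H_{i+1-k}(y;D^k(M))_d\neq0$ for some $k\leq i$. By \ref{finite}, $D^k(M)$ is finite over $S_i$, and hence has the same regularity over $S_i$ as over $R$. Thus $d\leq\reg D^k(M)+i+1-k$.

(b) The image $Z$ of $C_i(M)$ in $L_{i-1}$ has depth $\geq s$. Apply the depth lemma to $0\to D^i(M)\to C_i(M)\to Z\to0$.
\end{proof}

\section{Reverse lexicographic initial modules}

Let $M=F/U$, and fix a homogeneous basis $e_1,\ldots,e_m$ of $F$. For $0\leq r\leq n$ and a homogeneous element $f\neq0$ of $F$, let $\ini_r(f)$ be the sum of those terms $cx^ae_k$ of $f$ for which $(a_n,\ldots,a_{n-r+1})$ is lexicographically smallest. When $r=n$ we keep, among these, only the term with the least $k$. The initial forms of the elements of $U$ generate a submodule $\ini_r(U)$.

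Thus $\ini_n(U)$ is the reverse lexicographic initial module, and it equals $\Gin(U)$ in generic coordinates. For $r<n$ we get the partial initial modules of \cite{CD1}. It matters that exponents are compared before basis elements, since this makes $f$ and $\ini_r(f)$ divisible by the same powers of $x_n$ when $r\geq1$. For $r\geq1$ one then has the following standard facts, see \cite[Section 15.7]{Ei} and \cite[Section 3]{CD1}:
\begin{enumerate}
\item[(i)] $\Hilb(F/\ini_r(U))=\Hilb(F/U)$;
\item[(ii)] $\ini_r(U:x_n^\infty)=\ini_r(U):x_n^\infty$;
\item[(iii)] the image of $\ini_r(U)$ in $F/x_nF$ is $\ini_{r-1}$ of the image of $U$.
\end{enumerate}

From now until the end of Section 3 we take $y_k=x_{n-k+1}$. The splitting off of the last variable in the next proof is the argument of \cite[Theorem 2.2]{HS}, in the form given to it in \cite[Section 2]{CD1}.

\begin{Proposition}\label{initial}
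Suppose that $y_1,\ldots,y_r$ is filter regular on $M$, and let $N=F/\ini_r(U)$. For $i\geq0$ and $s=\min\{i,r\}$ one has
\[
\chi_i(N)=\Big(\frac{t}{1-t}\Big)^s\chi_{i-s}(M/(y_1,\ldots,y_s)M).
\]
\end{Proposition}

\begin{proof}
We use induction on $r$. For $r=0$ we have $N\cong M$. Let $r\geq1$ and $V=\ini_r(U)$. Since $x_n$ is filter regular, $(U:x_n^\infty)/U=H^0_\mm(M)$. By (i) and (ii) the module $(V:x_n^\infty)/V$ has the same Hilbert series. So it has finite length, and therefore equals $H^0_\mm(N)$. Now \ref{chi}(b) gives $\chi_0(N)=\chi_0(M)$, which is the case $i=0$.

Let $i\geq1$. The module $V:x_n^\infty$ is homogeneous with respect to the degree in $x_n$, and $x_n$ is regular modulo it. Hence it is generated by elements not involving $x_n$, and
\[
N/H^0_\mm(N)\cong N'\otimes_KK[x_n]
\]
for a module $N'$ over $K[x_1,\ldots,x_{n-1}]$. This $N'$ is a quotient of $N/x_nN$ by a submodule of finite length. Since
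\[
D^j(N'\otimes_KK[x_n])\cong D^{j-1}(N')\otimes_KK[x_n](-1),
\]
two applications of \ref{chi}(a) give
\[
\chi_i(N)=\frac{t}{1-t}\,\chi_{i-1}(N')=\frac{t}{1-t}\,\chi_{i-1}(N/x_nN).
\]
By (iii) the induction hypothesis applies to $M/x_nM$ and $N/x_nN$, and the assertion follows.
\end{proof}

\section{The main theorem}

As in \cite{CD2}, we do not need generic coordinates. We only assume that $x_n,\ldots,x_1$ is filter regular on $M=F/U$, and we set $N=F/\ini_n(U)$. In particular all results apply to $N=F/\Gin(U)$.

\begin{Theorem}\label{main}
For $0\leq i\leq n$ and all $j$ one has
\[
h^i(N)_j-h^i(M)_j=\dim_KB_i(M)_{-j}+\dim_KB_{i-1}(M)_{-j}.
\]
The $S_i$-module $B_i(M)$ is finitely generated and torsion-free of rank $\adeg_i(N)-\adeg_i(M)$. It is zero if and only if $\depth M/\delta_i(M)>i$.
\end{Theorem}

\begin{proof}
Comparing \ref{section} with \ref{initial} for $r=n$, we see that
\[
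\chi_i(N)-\chi_i(M)=\Hilb(B_i(M))\qquad\text{for }0\leq i\leq n.
\]
This also holds for $i=-1$, by \ref{chi}(b). Hence (\ref{sum}) gives
\[
\Hilb(D^i(N))-\Hilb(D^i(M))=\Hilb(B_i(M))+\Hilb(B_{i-1}(M)),
\]
which is the asserted formula. Multiplying by $(1-t)^i$ and setting $t=1$ gives the rank, because $B_{i-1}(M)$ is finite over $S_{i-1}$. The remaining statements are contained in \ref{vanish}.
\end{proof}

\begin{Corollary}\label{single}
For a fixed $i$ with $0\leq i\leq n$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $h^i(M)_j=h^i(N)_j$ for all $j$;
\item[(b)] $h^i(M)_j=h^i(N)_j$ for one $j\leq-\rho_i(M)$;
\item[(c)] $\adeg_k(M)=\adeg_k(N)$ for $k=i-1$ and $k=i$;
\item[(d)] $\depth M/\delta_{i-1}(M)\geq i$ and $\depth M/\delta_i(M)\geq i+1$;
\item[(e)] $\depth M/\delta_{i-1}(M)\geq i$, and $D^i(M)$ is zero or CM of dimension $i$.
\end{enumerate}
The difference $h^i(N)_j-h^i(M)_j$ is a non-increasing function of $j$. If the conditions fail, it vanishes exactly for $j>-a$, where $a$ is the initial degree of $B_i(M)\oplus B_{i-1}(M)$.
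\end{Corollary}

\begin{proof}
By \ref{main}, each of (a), (c) and (d) says that $B_i(M)=B_{i-1}(M)=0$. The equivalence of (d) and (e) follows from \ref{vanish} and \ref{supp}(b). Since $B_0(M)=0$, multiplication by $y_1$ is injective on every nonzero $B_k(M)$. This proves the last two assertions. Finally $a\leq\rho_i(M)$ by \ref{supp}(a), and so (b) implies (a).
\end{proof}

Imposing (d) for all indices $\geq i$ says that $M/\delta_{i-1}(M)$ is sequentially CM. This gives the theorem of \cite{SS}, and for $i=0$ that of \cite{HS}. Summing the ranks in \ref{main} gives the theorem of \cite{CD2}. We also obtain:

\begin{Corollary}\label{half}
{\em (a)} If $H^i_\mm(M)$ and $H^i_\mm(N)$ have the same Hilbert function for all even $i$, or for all odd $i$, then $M$ is sequentially CM.

{\em (b)} $H^i_\mm(N)\neq0$ if and only if $\depth M/\delta_{i-1}(M)\leq i$.
\end{Corollary}

\begin{proof}
In (a) all the modules $B_i(M)$ vanish.

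For (b), suppose that $\depth M/\delta_{i-1}(M)>i$. Then $\delta_i(M)=\delta_{i-1}(M)$, so \ref{single}(d) holds. Moreover $D^i(M)\cong D^i(M/\delta_{i-1}(M))=0$, and therefore $D^i(N)=0$. Conversely, if $D^i(N)=0$, then $D^i(M)=0$ by \ref{main}. Hence \ref{single}(d) holds and $\delta_i(M)=\delta_{i-1}(M)$, so that $\depth M/\delta_{i-1}(M)>i$.
\end{proof}

The module $F/\Gin(U)$ is sequentially CM, and its associated primes have the form $(x_1,\ldots,x_{n-i})$. Thus (b) determines all of them from $M$.

\begin{Example}
Let $n=3$ and $M=\mm$, presented by the Koszul relations. Then $C_1(M)=K$ and $C_2(M)\cong\mm$, whence $B_1(M)=S_1(-1)$ and $B_2(M)=S_2(-2)$. Although $D^2(M)=0$, the theorem gives
\[
\Hilb(D^2(N))=\frac{t^2}{(1-t)^2}+\frac{t}{1-t}=\frac{t}{(1-t)^2}.
\]
Indeed $N=(R\oplus R/(x_1)\oplus R/(x_1,x_2))(-1)$. So the first condition in \ref{single}(e) cannot be dropped.
\end{Example}

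The same proof works for partial initial modules.

\begin{Theorem}\label{partial}
Suppose that the coordinates are generic, and let $0\leq r\leq n$. Set $s_k=\min\{k,r\}$, $B_{k,r}=\Omega(y_1,\ldots,y_{s_k};C_k(M))$ for $k\geq0$, and $B_{-1,r}=0$. Then for $0\leq i\leq n$ and all $j$,
\[
h^i(F/\ini_r(U))_j-h^i(M)_j=\dim_K(B_{i,r})_{-j}+\dim_K(B_{i-1,r})_{-j}.
\]
For fixed $i$ this difference vanishes for all $j$ if and only if $\depth C_k(M)\geq s_k$ for $k=i-1$ and $k=i$.
\end{Theorem}

\begin{proof}
The formula follows from \ref{section}, \ref{initial} and (\ref{sum}). A sequence of $s$ general linear forms is regular on a module exactly when the module has depth $\geq s$.
\end{proof}

By \ref{supp}(b) and induction on $i$, these conditions hold for all $i$ if and only if $\depth D^i(M)\geq\min\{i,r\}$ for all $i$. This is the characterization of E-depth in \cite{CD1}.

We now show that Theorem \ref{main} lists all restrictions on the differences $h^i(F/\Gin(U))_j-h^i(F/U)_j$. Here the $B_i$ are formed with general linear forms.

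\begin{Theorem}\label{realize}
For $1\leq i\leq n-1$ let $T_i$ be a finitely generated graded torsion-free module over a polynomial ring in $i$ variables.
\begin{enumerate}
\item[(a)] There is an $R$-module $M$ with $\Hilb(B_i(M))=\Hilb(T_i)$ for all $i$.
\item[(b)] There exist a graded ideal $I$ and an integer $a$ such that $\Hilb(B_i(R/I))=t^a\Hilb(T_i)$ for all $i$ if and only if $T_i=0$ for $i\geq n-2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Since $B_i$ commutes with direct sums, we may assume that only one $T=T_i$ is nonzero. Let $A'=R/(x_{i+2},\ldots,x_n)$ and $A=A'/(x_{i+1})$, and view $T$ as an $A$-module. Embed $T$ in a graded free $A$-module and multiply by $x_1$. This gives a degree preserving embedding $T\subset\mm G$, with $G$ free over $A$. So $T$ is the first syzygy module of $X=G/T$ over $A$.

Choose a graded free presentation $Q_1\to Q_0\to X\to0$ over $A'$, and let $(-)^*=\Hom_{A'}(-,\omega_{A'})$. As $X$ is a torsion $A'$-module, $Q_0^*\to Q_1^*$ is injective. Its cokernel $M$ satisfies
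\[
\depth M\geq i,\qquad\dim M\leq i+1,\qquad D^i(M)=\Ext^1_{A'}(M,\omega_{A'})\cong X.
\]
It follows that $C_k(M)=0$ for $k<i$, and that $C_i(M)\cong X$ by (\ref{four}). For general $y$ the map $S_i\to A$ is an isomorphism, and so $\Hilb(B_i(M))=\Hilb(T)$. For $k>i$ we have $\delta_k(M)=M$, whence $B_k(M)=0$ by \ref{vanish}.

(b) Let $I\neq0$, and let $f$ be the greatest common divisor of its elements. The quotient of $R/I$ by $\delta_{n-2}(R/I)$ is $R/(f)$, and the quotient by $\delta_{n-1}(R/I)$ is zero. Hence $B_i(R/I)=0$ for $i\geq n-2$, by \ref{vanish}. The same is true for $I=0$.

Conversely, let $M$ be as in (a), with minimal resolution $P$ and first syzygy module $U$. We may assume $U\neq0$, since otherwise $I=0$ will do. A nonzero finitely generated graded torsion-free $R$-module admits a graded Bourbaki sequence \cite{HKS}. That is, there is an exact sequence $0\to G\to U\to I(b)\to0$ with $G$ free and $I$ a graded ideal. The mapping cone gives a resolution
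\[
\cdots\to P_4\to P_3\to P_2\oplus G\to P_1\to R(b)
\]
of $(R/I)(b)$, in which $P_3\to G$ is zero. Thus for $i\leq n-3$ the modules $C_i(R/I)$ and $C_i(M)$ agree up to free summands and a shift which does not depend on $i$.
\end{proof}

In particular \ref{half}(a) is optimal. Equality for the indices in a set $J$ implies sequential Cohen-Macaulayness for all $R$-modules if and only if $J$ meets $\{i,i+1\}$ for every $i=1,\ldots,n-1$.

\section{Other term orders}

In this section the coordinates are arbitrary, and all modules $B_i$ are formed with general linear forms. Let $w$ be an integer weight on the variables and on the basis of $F$. On any finite collection of submodules of $F$, taking initial modules for a term order is the same as taking $\ini_w$ for a suitable $w$, so term orders are included.

If the coordinates are generic and the order on $F$ extends a term order of $R$, then the initial module is $\bigoplus I_ke_k$ with Borel-fixed ideals $I_k$ \cite[Theorem 15.20]{Ei}. The quotient is then sequentially CM in any characteristic, see \cite[Section 1]{CDSS}. So part (b) below applies to all generic initial modules.

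\begin{Theorem}\label{weights}
Let $M=F/U$ and $N=F/\ini_w(U)$, and define $U_i\subset F$ by $U_i/U=\delta_i(M)$.
\begin{enumerate}
\item[(a)] For $0\leq i\leq n$ there is a Laurent polynomial $p_i$ with non-negative coefficients such that
\[
\chi_i(N)-\chi_i(M)=\Hilb(B_i(M))-\Hilb(B_i(N))+\frac{p_i}{(1-t)^i}.
\]
\item[(b)] Suppose that $N$ is sequentially CM. Then
\[
h^i(N)_j-h^i(M)_j=\dim_K(T_i)_{-j}+\dim_K(T_{i-1})_{-j},
\]
where $T_{-1}=0$ and $T_i$ is the direct sum of $B_i(M)$ and a free $S_i$-module of finite rank. Moreover $T_i=0$ if and only if $\depth F/\ini_w(U_i)>i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $\tilde M$ be the usual flat family over $K[z]$ defined by $w$, see \cite[Section 15.8]{Ei}. It is a graded $R[z]$-module with $\deg z=0$. Its fibres $M^c$, $c\in K$, satisfy $M^0=N$ and $M^1=M$, and for $c\neq0$ the fibre $M^c$ arises from $M$ by rescaling the variables.

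A graded free resolution of $\tilde M$ specializes to resolutions of all the $M^c$, with the same graded ranks. Form the cokernel $\tilde C=\tilde C_i$ from its dual, as in Section 1. The fibre $C^c$ of $\tilde C$ is the direct sum of $C_i(M^c)$ and a free module. By (\ref{hilbC}),
\[
\chi_i(N)-\chi_i(M)=\Hilb(C^0)-\Hilb(C^1).
\]
Also by (\ref{hilbC}), the free summand is the same for all $c\neq0$. So for $c\neq0$ the module $C^c$ arises from $C^1$ by rescaling the variables.

Let $\gamma(c)$ be the Hilbert series of $C^c/yC^c$ for general $y=y_1,\ldots,y_i$. Each coefficient of $\gamma(c)$ is the minimum of the corresponding coefficients over all choices of $y$, and $\gamma(c)=\gamma(1)$ for $c\neq0$. Fix a degree $d$, and choose $y$ general for $C^0$. Since $(\tilde C/y\tilde C)_d$ is a finite $K[z]$-module, we have
\[
\dim_K(C^c/yC^c)_d\leq\dim_K(C^0/yC^0)_d
\]
for all but finitely many $c$. Hence $p_i=\gamma(0)-\gamma(1)$ has non-negative coefficients, and the formula follows from (\ref{omega}).

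As $\chi_{-1}(N)=\chi_{-1}(M)$, the series $\chi_i(N)-\chi_i(M)$ is an alternating sum of Hilbert series of modules $D^k(N)$ and $D^k(M)$ with $k\leq i$. So it becomes a Laurent polynomial after multiplication by $(1-t)^i$. The same holds for $\Hilb(B_i(M))$ and $\Hilb(B_i(N))$. Therefore $p_i$ is a Laurent polynomial.

(b) We have $B_i(N)=0$ by \ref{vanish}, so the formula follows from (a) and (\ref{sum}), with $\Hilb(T_i)=\chi_i(N)-\chi_i(M)$. The module $\ini_w(U_i)/\ini_w(U)$ has the Hilbert series of $\delta_i(M)$, and so has dimension $\leq i$.

Suppose that $\depth F/\ini_w(U_i)>i$. Then $\depth F/U_i>i$ by semicontinuity. By \ref{chi}, both $\chi_i(M)$ and $\chi_i(N)$ are equal to $(-1)^{i+1}\Hilb(F/U_i)(1/t)$. Hence $T_i=0$.

Conversely, suppose that $T_i=0$. Then $B_i(M)=0$, so \ref{chi}(b) applies to both $M$ and $N$. It shows that $F/U_i$ and $N/\delta_i(N)$ have the same Hilbert series. Thus the surjection $F/\ini_w(U_i)\to N/\delta_i(N)$ is an isomorphism, and its target has depth $>i$.
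\end{proof}

\begin{Corollary}\label{orders}
Suppose that $N=F/\ini_w(U)$ is sequentially CM. Then:
\begin{enumerate}
\item[(a)] $h^i(F/\Gin(U))_j\leq h^i(N)_j$ for all $i$ and $j$;
\item[(b)] $H^i_\mm(M)$ and $H^i_\mm(N)$ have the same Hilbert function if and only if $\depth F/\ini_w(U_k)>k$ for $k=i-1$ and $k=i$;
\item[(c)] this holds for all $i$ if and only if $M$ is sequentially CM and $\depth F/\ini_w(U_k)=\depth F/U_k$ for all $k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Parts (a) and (b) follow from \ref{main} and \ref{weights}(b). The condition in (c) is sufficient by (b). Conversely, if all $T_k$ vanish, then so do all $B_k(M)$, and $M$ is sequentially CM. If $U_k\neq F$ and $d=\depth F/U_k$, then $U_k=U_{d-1}$. So $\depth F/\ini_w(U_k)\geq d$ by (b), and the opposite inequality always holds.
\end{proof}

Part (a) is a counterpart of Conca's theorem \cite{Co} that the reverse lexicographic order gives the smallest Betti numbers among all generic initial ideals. The depth condition in (c) is not automatic. For three general points in the plane, the lexicographic generic initial ideal contains $x_1\mm$ but not $x_1$, so the depth drops from $1$ to $0$.

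By \ref{weights}(b), the difference $h^i(N)_j-h^i(M)_j$ is non-increasing in $j$ when $i\geq2$ and $N$ is sequentially CM. The hypothesis on $N$ cannot be removed.

\begin{Example}
Let $n\geq3$, let $\partial\colon G_2\to G_1$ be the second differential of the Koszul complex of $x_1,\ldots,x_n$, and let $Z$ be its image. Put $F=G_1\oplus G_2$ and $U=\{(\partial v,v):v\in G_2\}$, so that $M=F/U$ is free. Give weight $1$ to the basis of $G_1$, and weight $0$ to everything else. Then $\ini_w(U)=Z\oplus\Ker\partial$ and $N\cong\mm\oplus Z$. Hence $H^2_\mm(N)\cong K$ while $H^2_\mm(M)=0$, and the Hilbert functions differ in exactly one degree.
\end{Example}

Equality may also hold without $N$ being sequentially CM. By a theorem of Conca and Varbaro \cite{CV}, it holds for every squarefree initial ideal.

\section{The squarefree case}

Now let $K$ have characteristic $0$. Let $\Delta$ be a simplicial complex on $[n]$ with Stanley-Reisner ring $K[\Delta]=R/I_\Delta$. For a monomial $u=x_{i_1}\cdots x_{i_d}$ with $i_1\leq\cdots\leq i_d$ put $u^\sigma=x_{i_1}x_{i_2+1}\cdots x_{i_d+d-1}$. The symmetric shifted complex $\Delta^s$ is defined by requiring that $I_{\Delta^s}$ be generated by the $u^\sigma$, where $u$ runs through the minimal monomial generators of $\Gin(I_\Delta)$.

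We need two known facts. First, $\Gin(I_{\Delta^s})=\Gin(I_\Delta)$, see \cite{AHH} and \cite[Section 11.2]{HH}. Second, $\Delta^s$ is shifted, hence nonpure shellable \cite{BW}, so that $K[\Delta^s]$ is sequentially CM. Applying \ref{main} to $K[\Delta^s]$ we get
\begin{equation}\label{shift}
h^i(K[\Delta^s])_j=h^i(R/\Gin(I_\Delta))_j\qquad\text{for all $i$ and $j$.}
\end{equation}
Thus the formula of \ref{main} holds with $K[\Delta^s]$ in place of $N$.

Let $\Delta^{[k]}$ be the subcomplex generated by the $k$-dimensional faces of $\Delta$. We regard it as CM if there are no such faces.

\begin{Theorem}\label{squarefree}
For a fixed $i\geq1$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $h^i(K[\Delta])_j=h^i(K[\Delta^s])_j$ for all $j$;
\item[(b)] $h^i(K[\Delta])_{-i}=h^i(K[\Delta^s])_{-i}$;
\item[(c)] $\Delta^{[i-1]}$ and $\Delta^{[i]}$ are CM over $K$.
\end{enumerate}
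\end{Theorem}

\begin{proof}
We have $K[\Delta]/\delta_k(K[\Delta])=K[\Gamma]$, where $\Gamma$ is generated by the facets of $\Delta$ of dimension $\geq k$. The $k$-skeleton of $\Gamma$ is $\Delta^{[k]}$, and it is CM if and only if $\depth K[\Gamma]>k$, see \cite[Exercise 5.1.23]{BH}. So (a) and (c) are equivalent by (\ref{shift}) and \ref{single}.

Assume (b). By \ref{single} the two Hilbert functions agree in all degrees $\geq-i$. Hochster's formula \cite[Theorem 5.3.8]{BH} shows that on the negative integers each of them is given by a polynomial of degree $\leq i-1$. These polynomials agree at $-1,\ldots,-i$, so they are equal, and (a) follows.
\end{proof}

By Duval's theorem \cite{Du}, $K[\Delta]$ is sequentially CM if and only if all $\Delta^{[k]}$ are CM. Hence \ref{squarefree} contains \cite[Theorem 4.1(b)]{HS}. The proof given there uses the identity $(\Delta^*)^s=(\Delta^s)^*$, where $\Delta^*=\{\tau\subset[n]:[n]\setminus\tau\notin\Delta\}$ is the Alexander dual. We have avoided this identity because it can fail.

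The example below is suggested by rigidity theory. The graph $K_{6,6}$ is dependent in the generic $4$-dimensional rigidity matroid \cite{BR}, and Whiteley \cite{Wh} observed that it is independent in the corresponding cofactor matroid. Our proof is direct.

\begin{Proposition}
Let $\Gamma$ be the complete bipartite graph with parts $\{1,\ldots,6\}$ and $\{7,\ldots,12\}$, and let $\Delta=\Gamma^*$. Then $\{7,8\}$ is a face of $(\Delta^*)^s=\Gamma^s$, but not of $(\Delta^s)^*$.
\end{Proposition}

\begin{proof}
Suppose that $\{7,8\}\notin\Gamma^s$. Since $x_7x_8=(x_7^2)^\sigma$, we then have $x_7^2\in\Gin(I_\Gamma)$. This ideal is strongly stable, so it contains all quadrics in $x_1,\ldots,x_7$. By (i) and (iii) of Section 2, the quotient of $K[\Gamma]$ by five general linear forms vanishes in degree $2$.

Write $R_1=V\oplus V'$ according to the two parts, so that $K[\Gamma]_2$ maps onto $V\otimes V'$. There are nonzero functionals $\alpha$ on $V$ and $\alpha'$ on $V'$ which vanish on the components of the five forms. Then $\alpha\otimes\alpha'$ is a nonzero functional on the degree $2$ part of the quotient, a contradiction.

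Next suppose that $\{7,8\}\in(\Delta^s)^*$, that is,
\[
(x_1^6x_3^4)^\sigma=x_1\cdots x_6x_9\cdots x_{12}\in I_{\Delta^s}.
\]
The ideal $I_\Delta$ is generated by the monomials $\prod_{v\notin e}x_v$ of degree $10$, where $e$ runs through the edges of $\Gamma$. Hence $x_1^6x_3^4\in\Gin(I_\Delta)$. In generic coordinates, take a form in the ideal with this initial monomial, and set $x_4=\cdots=x_{12}=0$. We obtain a nonzero form $x_3^4g$, with $\deg g=6$, in the ideal generated by the products $\prod_{v\notin e}\ell_v$. Here $\ell_1,\ldots,\ell_{12}$ are general lines in the plane.

Let $q_{u,v}=\ell_u\cap\ell_v$. If $u$ and $v$ lie in the same part, then every one of these products vanishes at $q_{u,v}$, while $x_3$ does not. So the sextic $g$ passes through these $30$ points. It remains to show that there is no such sextic. By semicontinuity one configuration of lines suffices.

Take $\ell_7,\ldots,\ell_{12}$ general, and let $Y$ be the set of their $15$ intersection points. Let $\ell_1$ join $q_{7,8}$ to $q_{9,10}$, and let $\ell_2$ join $q_{7,9}$ to $q_{8,10}$. Each of these two lines contains exactly two points of $Y$, and $q_{1,2}\notin Y$. Then choose $\ell_3,\ldots,\ell_6$ general.

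A sextic $g$ through the $30$ points has $5+2$ zeros on $\ell_1$, so it is divisible by $\ell_1$. The quintic $g/\ell_1$ has $4+2$ zeros on $\ell_2$, so it is divisible by $\ell_2$. The quartic $g/\ell_1\ell_2$ vanishes at the other $11$ points of $Y$. Products of four of the lines $\ell_7,\ldots,\ell_{12}$ show that $Y$ imposes independent conditions on quartics. Hence $g/\ell_1\ell_2$ lies in a vector space of dimension $15-11=4$, which does not depend on $\ell_3,\ldots,\ell_6$. It also vanishes at $q_{3,4}$, $q_{4,5}$, $q_{5,6}$ and $q_{3,6}$, which are four general points of the plane. Therefore $g=0$.
\end{proof}

\end{document}
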